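\documentclass{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\hH}{\widehat{H}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\tK}{\widetilde{K}}

\begin{document}

\title{Pruned Hurwitz numbers and necklaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Do and Norbury proved that pruned Hurwitz numbers are polynomial after normalisation, obey a recursion and carry the same information as simple Hurwitz numbers. We prove this from the definition, without the ELSV formula, topological recursion or characters. The recursion produces polynomials provided that one can divide by the number $m$ of transpositions. This division is possible because, when $m$ is prime, factorisations fall into necklaces of length $m$. The argument also covers orbifold Hurwitz numbers.
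\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hurwitz \cite{Hur} turned the enumeration of branched covers of the sphere into a question about permutations. Let $g\geq0$, let $\mu=(\mu_1,\ldots,\mu_n)$ be positive integers with sum $|\mu|$, and fix $T\in S_{|\mu|}$ with cycles of lengths $\mu_1,\ldots,\mu_n$. The simple Hurwitz number $H_{g,n}(\mu)$ counts the solutions of
\begin{equation}\label{factor}
\sigma_1\sigma_2\cdots\sigma_m=T,\qquad m=2g-2+n+|\mu|,
\end{equation}
in transpositions that generate a transitive group. Do and Norbury \cite{DN} singled out some of these solutions.

\begin{definition}
A transitive factorisation \eqref{factor} is \emph{pruned} if every element of $\{1,\ldots,|\mu|\}$ is moved by two or more factors. Write $K_{g,n}(\mu)$ for the number of pruned factorisations, and put $\hH_{g,n}=H_{g,n}/m!$ and $\hK_{g,n}=K_{g,n}/m!$.
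\end{definition}

We give an elementary proof of their main theorem. The statement below includes the degree and the ranges of $(g,n)$, which appear in the body of their paper.

\begin{theorem}[Do--Norbury]\label{th:main}\leavevmode
\begin{itemize}
\item[(i)] For $2g-2+n>0$, the function $\hK_{g,n}(\mu)$ is a polynomial of degree $6g-6+3n$.
\item[(ii)] These polynomials are computed from $\hK_{0,3}$ and $\hK_{1,1}$ by an explicit recursion on $2g-2+n$.
\item[(iii)] For $(g,n)\neq(0,1)$, each of the functions $K_{g,n}$ and $H_{g,n}$ determines the other.
\end{itemize}
\end{theorem}

Part (iii) is Proposition~\ref{pr:pruning}, an inclusion--exclusion over the elements that are moved only once. It shows that pruning is the substitution $x=ze^{-z}$. Making this substitution in the classical cut-and-join equation gives part (ii), which is Proposition~\ref{pr:recursion}. The recursion has the form
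\[
(2g-2+n+|\mu|)\,\hK_{g,n}(\mu)=R(\mu),
\]
where $R$ is a polynomial by induction. So the whole difficulty of part (i) is to show that the linear factor on the left divides $R$. We do this by giving that factor a prime value $p$. Rotating the $p$ transpositions shows that $p$ divides $K_{g,n}(\mu)$. Each value of the remainder in the division is then divisible by all large primes, and must be zero.

\begin{example}
In genus one we have $K_{1,1}(4)=180$ with $m=5$, and $K_{1,1}(6)=25200$ with $m=7$. Both are multiples of $m$. This can fail for composite $m$, since $K_{1,1}(3)=15$ has $m=4$.
\end{example}

Now fix a positive integer $a$. The orbifold Hurwitz number $H^{[a]}_{g,n}(\mu)$ counts the transitive factorisations
\begin{equation}\label{factora}
\sigma_0\sigma_1\cdots\sigma_m=T,\qquad m=2g-2+n+|\mu|/a,
\end{equation}
in which all cycles of $\sigma_0$ have length $a$ and the other factors are transpositions. The cycles of $\sigma_0$ are called \emph{colours}.

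\begin{definition}
A transitive factorisation \eqref{factora} is \emph{pruned} if every colour meets two or more of the transpositions. Write $K^{[a]}_{g,n}(\mu)$ for the number of these. A hat again denotes division by $m!$, and all of these numbers are zero unless $a$ divides $|\mu|$.
\end{definition}

\begin{theorem}\label{th:maina}
Let $2g-2+n>0$.
\begin{itemize}
\item[(i)] On each residue class of $\mu$ modulo $a$ for which $a$ divides $|\mu|$, the function $a^{-|\mu|/a}\hK^{[a]}_{g,n}(\mu)$ is a polynomial of degree $6g-6+3n$.
\item[(ii)] These polynomials are computed by an explicit recursion on $2g-2+n$.
\item[(iii)] Each of the functions $K^{[a]}_{g,n}$ and $H^{[a]}_{g,n}$ determines the other.
\end{itemize}
\end{theorem}

This is \cite[Theorem 2]{DN}, with part (i) corrected. The 2013 arXiv version, to which we refer throughout, has ``polynomial'' in its introduction and ``quasi-polynomial'' in its Section 4, and omits the power of $a$. Example~\ref{ex:orb} shows that both the residue classes and the power of $a$ are needed.

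Do and Norbury obtain parts (ii) and (iii) from branching graphs on surfaces. For part (i) they use the ELSV formula \cite{ELSV} when $a=1$, and topological recursion \cite{BHLM,DLN} in general. Proofs that avoid moduli spaces follow from \cite{DKOSS,DLPS,KLS} or from the closed formulae of \cite{BDKS}. All of these start from the character formula and calculate with operators on Fock space. These geometric and algebraic methods give information beyond Theorems~\ref{th:main} and~\ref{th:maina}, such as the interpretation of the coefficients as Hodge integrals, which we do not recover.

The work closest to ours is that of Goulden, Jackson and Vainshtein \cite{GJV}. The substitution in the cut-and-join equation is theirs, as is the treatment of its unstable terms. Do and Karev \cite{DK} give a version that includes the orbifold case, and relate it to pruning. We repeat these calculations so that the proof is complete. Theorem 5.1 in the arXiv version of \cite{GJV} asserts that the generating functions are polynomials in the $(1-z_i)^{-1}$, which amounts to the polynomiality of $\hK_{g,n}$. The induction given there proves this property for the right side of a differential equation, and passes to the solution without justification. That step is not formal: the power series solution of $(1+z\partial_z)F=(1-z)^{-1}$ is $-z^{-1}\log(1-z)$. It is also remarked in \cite[Section 3]{DKOSS} that polynomiality is not evident from the equation.

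Our contribution is to carry out this step by reduction modulo primes, an argument that we have not seen applied to this problem. The rotation itself is the familiar one from the necklace proof of Fermat's little theorem and from McKay's proof of Cauchy's theorem \cite{McK}. We also use inclusion--exclusion in place of the removal of whole trees, which is the method of \cite{DN,Hah} and appears earlier in \cite{Irv,OP}.

Sections~\ref{sec:simple} and~\ref{sec:pruned} prove Theorem~\ref{th:main}. Section~\ref{sec:orb} makes the changes required for Theorem~\ref{th:maina}.

\section{Simple Hurwitz numbers}\label{sec:simple}

This section contains classical material \cite{GJ,GJV}. Put $c=2g-2+n$, $d=|\mu|$ and $S=\{1,\ldots,n\}$, and write $\mu_I=(\mu_i)_{i\in I}$. The summation variables $\alpha,\beta,\gamma,\mu_i,\nu_i$ are positive integers, terms of negative genus are zero, and permutations compose from right to left.

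The cut-and-join recursion is
\begin{align}\label{caj}
m\hH_{g,n}(\mu)&=\sum_{i<j}\mu_i\mu_j\hH_{g,n-1}(\mu_i+\mu_j,\mu_{S\setminus\{i,j\}})\\
&\quad+\frac12\sum_i\mu_i\sum_{\alpha+\beta=\mu_i}\bigg[\hH_{g-1,n+1}(\alpha,\beta,\mu_{S\setminus\{i\}})+\sum_{\substack{g_1+g_2=g\\I\sqcup J=S\setminus\{i\}}}\hH_{g_1,|I|+1}(\alpha,\mu_I)\,\hH_{g_2,|J|+1}(\beta,\mu_J)\bigg].\notag
\end{align}
To see this, rewrite \eqref{factor} as $\sigma_1\cdots\sigma_{m-1}=T\sigma_m$. There are $\mu_i\mu_j$ choices of $\sigma_m$ that join cycles $i$ and $j$ of $T$, and then the remaining factors are still transitive. Otherwise $\sigma_m$ cuts some cycle $i$ in two. Each ordered pair of lengths $(\alpha,\beta)$ arises from $\mu_i$ ordered pairs of points, and each transposition from two ordered pairs of points. After a cut, the remaining factors either are transitive or have two orbits, one containing each new cycle. In the latter case they are an arbitrary shuffle of two transitive factorisations. Dividing the total by $(m-1)!$ gives \eqref{caj}.

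Define
\[
h_{g,n}(\mu)=\frac{\hH_{g,n}(\mu)}{\mu_1\cdots\mu_n},\qquad F_{g,n}=\sum_\mu h_{g,n}(\mu)\prod_i x_i^{\mu_i},\qquad D_i=x_i\frac{\partial}{\partial x_i},\qquad X_{ij}=\frac{x_j}{x_i-x_j}.
\]
By the identity
\begin{equation}\label{divided}
\frac{x_jx_i^N-x_ix_j^N}{x_i-x_j}=\sum_{\mu_i+\mu_j=N}x_i^{\mu_i}x_j^{\mu_j}\qquad(N\geq1),
\end{equation}
the recursion \eqref{caj} becomes
\begin{align}\label{pde}
\Big(c+\sum_iD_i\Big)F_{g,n}&=\sum_{i\neq j}X_{ij}\,D_iF_{g,n-1}(x_{S\setminus\{j\}})\\
&\quad+\frac12\sum_i uv\,\partial_u\partial_v\bigg[F_{g-1,n+1}(u,v,x_{S\setminus\{i\}})+\sum_{\substack{g_1+g_2=g\\I\sqcup J=S\setminus\{i\}}}F_{g_1,|I|+1}(u,x_I)\,F_{g_2,|J|+1}(v,x_J)\bigg]\bigg|_{u=v=x_i}.\notag
\end{align}
Make the invertible change of variables $x_i=z_ie^{-z_i}$, so that $D_i=\frac{z_i}{1-z_i}\partial_{z_i}$, and put
\[
E=\sum_iz_i\partial_{z_i}=\sum_i(1-z_i)D_i,\qquad B_{ij}=\frac{z_j}{(1-z_i)(z_i-z_j)}.
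\]

\begin{lemma}\label{le:unstable}
We have $D_1F_{0,1}=z_1$ and $D_1F_{0,2}=B_{12}-X_{12}$.
\end{lemma}

\begin{proof}
For $(g,n)=(0,1)$, equation \eqref{pde} reads $(D-1)F=\frac12(DF)^2$. This determines $F$ from its leading term $x$. The series $F=z-\frac12z^2$ has $DF=z$ and is a solution.

For $(g,n)=(0,2)$, equation \eqref{pde} now reads $EF_{0,2}=X_{12}z_1+X_{21}z_2$. The power series $L=\log\frac{z_1-z_2}{x_1-x_2}-z_1-z_2$ has no constant term and satisfies
\[
EL=1-\frac{x_1(1-z_1)-x_2(1-z_2)}{x_1-x_2}-z_1-z_2=\frac{x_2z_1-x_1z_2}{x_1-x_2}.
\]
Since $E$ kills only constants, $F_{0,2}=L$. Now apply $D_1$.
\end{proof}

\section{Pruned simple Hurwitz numbers}\label{sec:pruned}

\subsection{The pruning correspondence}

\begin{proposition}\label{pr:pruning}
For $(g,n)\neq(0,1)$,
\begin{equation}\label{expansion}
F_{g,n}=\sum_\mu\hK_{g,n}(\mu)\prod_i\frac{z_i^{\mu_i}}{\mu_i}.
\end{equation}
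\end{proposition}

\begin{proof}
We let $T$ vary. A \emph{labelled factorisation} of type $(g;\mu)$ is a transitive sequence of $m$ transpositions in $S_d$, together with a numbering of the cycles of its product such that cycle $i$ has length $\mu_i$. The numbered cycles can be chosen in $d!/\prod\mu_i$ ways, so there are $d!\,m!\,h_{g,n}(\mu)$ labelled factorisations.

Call an element a \emph{leaf} if exactly one factor moves it. Since $m\geq2$, transitivity implies that every element is moved and that no factor moves two leaves. In particular, a factorisation is pruned exactly when it has no leaves.

Mark any set of leaves. Delete each marked leaf $\ell$ along with its factor $(\ell\ q_\ell)$. The retained factors are transitive on the retained elements. Let $T'$ be their product, and let $A_\ell$ be the product of those to the left of $(\ell\ q_\ell)$. Moving the deleted factors to the front, in their original order, gives
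\begin{equation}\label{insert}
T=\Big(\prod_\ell(\ell\ \ A_\ell q_\ell)\Big)\,T'.
\end{equation}
Thus $T$ is obtained by inserting each $\ell$ into the cycle of $T'$ that contains $A_\ell q_\ell$. If $b_i$ marked leaves lie in cycle $i$, then what remains is a labelled factorisation of type $(g;\nu)$, where $\nu=\mu-b$, with $m'=m-|b|$ factors.

To reverse this, choose the marked leaves for each cycle in $d!/(|\nu|!\prod b_i!)$ ways, the positions of their factors in $m!/m'!$ ways, and the retained factorisation in $|\nu|!\,m'!\,h_{g,n}(\nu)$ ways. The permutations $A_\ell$ are now fixed, so each leaf intended for cycle $i$ has exactly $\nu_i$ possible partners $q_\ell$. The number of marked factorisations is therefore $d!\,m!\,h_{g,n}(\nu)\prod\nu_i^{b_i}/b_i!$. Inclusion--exclusion gives
\[
\frac{\hK_{g,n}(\mu)}{\mu_1\cdots\mu_n}=\sum_{\substack{\nu+b=\mu\\ b_i\geq0}}h_{g,n}(\nu)\prod_i\frac{(-\nu_i)^{b_i}}{b_i!}.
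\]
This is the coefficient of $\prod z_i^{\mu_i}$ in $\sum_\nu h_{g,n}(\nu)\prod(z_ie^{-z_i})^{\nu_i}=F_{g,n}$.
\end{proof}

So $H_{g,n}$ and $K_{g,n}$ record the expansions of one series in two systems of coordinates, which proves Theorem~\ref{th:main}(iii). The coefficient of $x^\mu$ in $z^\nu/\nu$ is $\frac1\mu\operatorname{Res}_{z=0}x^{-\mu}z^{\nu-1}dz$, and this gives the relation in the form stated in \cite{DN}:
\[
\hH_{g,n}(\mu)=\sum_{\nu_i\leq\mu_i}\hK_{g,n}(\nu)\prod_i\frac{\mu_i^{\mu_i-\nu_i}}{(\mu_i-\nu_i)!}.
\]

\subsection{Cut-and-join recursion}

\begin{proposition}\label{pr:recursion}
For $c>0$ and $(g,n)\neq(0,3)$,
\begin{align}\label{rec}
m\hK_{g,n}(\mu)&=\sum_{i<j}\mu_i\mu_j\sum_{\alpha+\gamma=\mu_i+\mu_j+1}\gamma\,\hK_{g,n-1}(\alpha,\mu_{S\setminus\{i,j\}})\\
&\quad+\frac12\sum_i\mu_i\sum_{\alpha+\beta+\gamma=\mu_i+1}\gamma\bigg[\hK_{g-1,n+1}(\alpha,\beta,\mu_{S\setminus\{i\}})+\sum^{\mathrm{stable}}_{\substack{g_1+g_2=g\\I\sqcup J=S\setminus\{i\}}}\hK_{g_1,|I|+1}(\alpha,\mu_I)\,\hK_{g_2,|J|+1}(\beta,\mu_J)\bigg],\notag
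\end{align}
where the stable sum omits all products with a factor of type $(0,1)$ or $(0,2)$. The two cases with $c=1$ are
\[
\hK_{0,3}(\mu)=\mu_1\mu_2\mu_3,\qquad \hK_{1,1}(\mu)=\tfrac1{48}\,\mu(\mu-1)(\mu+2).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{le:unstable}, the products in \eqref{pde} with a factor $F_{0,1}$ add up to $\sum z_iD_iF_{g,n}$. Move them to the left side, which becomes $(c+E)F_{g,n}$.

Suppose that $(g,n)\neq(0,3)$. Then no product has two factors $F_{0,2}$, and those with one such factor add up to $\sum_{i\neq j}(B_{ij}-X_{ij})D_iF_{g,n-1}(x_{S\setminus\{j\}})$. Absorb them into the first sum, where they change $X_{ij}$ to $B_{ij}$. Only stable products are left. When each $D$ is written as $(1-z)^{-1}z\partial_z$, every term on the right acquires the factor
\[
(1-z_i)^{-2}=\sum_\gamma\gamma z_i^{\gamma-1}.
\]
Substitute \eqref{expansion} and take the coefficient of $\prod z_i^{\mu_i}/\mu_i$, applying \eqref{divided} in the $z$ variables to the first sum. The result is \eqref{rec}.

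For $(g,n)=(0,3)$, with $\{i,j,k\}=\{1,2,3\}$, the equation is
\[
(1+E)F_{0,3}=\sum_i(B_{ij}B_{ik}-X_{ij}X_{ik}).
\]
The expression $\sum_i z_i^N\frac{z_jz_k}{(z_i-z_j)(z_i-z_k)}$ is $z_1z_2z_3$ times the second divided difference of $z^{N-1}$. It equals $1$ for $N=0$ and $\sum_{|\mu|=N}\prod z_i^{\mu_i}$ for $N\geq1$. In particular $\sum_i X_{ij}X_{ik}=1$, and the right side above is $\sum_\mu(|\mu|+1)\prod z_i^{\mu_i}$. This gives $\hK_{0,3}$.

For $(g,n)=(1,1)$, put $\phi(z)=Dz=z/(1-z)$. The equation is
\begin{equation}\label{torus}
(1+E)F_{1,1}=\frac12\lim_{z_1,z_2\to z}\bigg(\frac{\phi(z_1)\phi(z_2)}{(z_1-z_2)^2}-\frac{x_1x_2}{(x_1-x_2)^2}\bigg)=\frac{1+2\phi\phi''-\phi'^2}{24}.
\end{equation}
Here we use Taylor expansion in $t=\log x$, with $dz/dt=\phi(z)$. After $(t_1-t_2)^{-2}$ is subtracted from each, the two fractions tend to $(2\phi\phi''-\phi'^2)/12$ and $-1/12$. The right side of \eqref{torus} equals
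\[
\frac1{24}\bigg(1+\frac{4z-1}{(1-z)^4}\bigg)=\sum_\mu\frac{(\mu+1)(\mu-1)(\mu+2)}{48}\,z^\mu,
\]
which gives $\hK_{1,1}$.
\end{proof}

For $c\geq2$, every $\hK_{g',n'}$ on the right of \eqref{rec} has $0<2g'-2+n'<c$. This proves Theorem~\ref{th:main}(ii).

\begin{remark}
The case $(0,3)$ is not excluded from the recursion in \cite{DN}, but it has to be treated as an initial condition. At $\mu=(2,1,1)$, the two sides of \eqref{rec} would be $10$ and $21/2$.
\end{remark}

\subsection{Polynomiality}

\begin{lemma}\label{le:prime}
If $c>0$, $d\geq3$ and $m=c+d$ is a prime $p$, then $p$ divides $K_{g,n}(\mu)$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the conjugacy class of $T$. There are $|\mathcal C|\,K_{g,n}(\mu)$ pruned transitive sequences of $p$ transpositions with product in $\mathcal C$. The rotation
\[
(\sigma_1,\sigma_2,\ldots,\sigma_p)\longmapsto(\sigma_2,\ldots,\sigma_p,\sigma_1)
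\]
conjugates the product, so it acts on these sequences. A constant sequence cannot be transitive on three or more points, so every orbit has size $p$. Finally, $|\mathcal C|$ is prime to $p$, because it divides $d!$ and $d<p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
We show by induction on $c$ that $\hK_{g,n}$ is a polynomial over $\mathbb Q$ of degree $3c=6g-6+3n$. Proposition~\ref{pr:recursion} covers $c=1$. For $c\geq2$, let $R(\mu)$ be the right side of \eqref{rec}. Its summands are polynomials by induction. Expand them in binomial coefficients and use
\begin{equation}\label{binomial}
\sum_{\alpha_1+\cdots+\alpha_s=N}\ \prod_{i=1}^s\binom{\alpha_i-1}{e_i}=\binom{N-1}{e_1+\cdots+e_s+s-1}\qquad(N\geq1).
\end{equation}
This shows that $R$ is a polynomial over $\mathbb Q$ of degree at most $3(c-1)+4=3c+1$.

Divide by $c+|\mu|$ with respect to the variable $\mu_n$:
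\[
R(\mu)=(c+|\mu|)\,Q(\mu)+\rho(\mu_1,\ldots,\mu_{n-1}).
\]
Choose a positive integer $M$ such that $MQ$ and $M\rho$ have integer coefficients. Fix positive integers $\mu_1,\ldots,\mu_{n-1}$. For any sufficiently large prime $p$, choose $\mu_n$ so that $c+|\mu|=p$. Then \eqref{rec} says that $K_{g,n}(\mu)=(p-1)!\,R(\mu)$, so by Lemma~\ref{le:prime},
\[
(p-1)!\,M\rho(\mu_1,\ldots,\mu_{n-1})=MK_{g,n}(\mu)-p!\,MQ(\mu)\equiv0\pmod p.
\]
The integer $M\rho(\mu_1,\ldots,\mu_{n-1})$ does not depend on $p$ and is divisible by all large primes, so it is zero. Hence $\rho=0$, and $\hK_{g,n}=Q$ is a polynomial.

It remains to check that $\deg R=3c+1$. By Riemann sums, the part of this degree in each term of $R$ is found by replacing every $\hK$ with its leading homogeneous part and the inner sum with an integral. These leading parts are non-zero, and they are non-negative on the positive orthant because $K\geq0$. So nothing cancels, and $\deg Q=3c$.
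\end{proof}

\section{Pruned orbifold Hurwitz numbers}\label{sec:orb}

In this section $r=d/a$ is the number of colours and $m=c+r$. Define $h_{g,n}$ and $F_{g,n}$ as before, using $\hH^{[a]}_{g,n}$, and put
\[
x_i=z_ie^{-z_i^a},\qquad w_i=az_i^a,\qquad \tK_{g,n}(\mu)=a^{-|\mu|/a}\hK^{[a]}_{g,n}(\mu).
\]

\subsection{The pruning correspondence}

\begin{proposition}\label{pr:pruninga}
For $c>0$, we have $F_{g,n}=\sum_\mu\hK^{[a]}_{g,n}(\mu)\prod z_i^{\mu_i}/\mu_i$. Equivalently,
\[
\hH^{[a]}_{g,n}(\mu)=\sum_{\substack{\nu+ab=\mu\\ b_i\geq0}}\hK^{[a]}_{g,n}(\nu)\prod_i\frac{\mu_i^{b_i}}{b_i!}.
\]
\end{proposition}

\begin{proof}
A \emph{leaf} is now a colour that contains exactly one of the $2m$ entries of the transpositions. Since $m\geq2$, transitivity again implies that no transposition meets two leaves, and that a factorisation is pruned exactly when it has no leaves. Record a leaf as the ordered tuple $(\ell,\sigma_0\ell,\ldots,\sigma_0^{a-1}\ell)$, where $(\ell\ q_\ell)$ is its transposition.

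Mark a set of leaves, and write $\sigma_0=\pi\sigma_0'$, where $\pi$ is the product of the marked cycles. Delete these cycles and their transpositions. Define $T'$ and $A_\ell$ as before, with $\sigma_0'$ as the first retained factor. Then \eqref{insert} becomes
\[
T=\Big(\prod_\ell(\pi\ell\ \ A_\ell q_\ell)\Big)\,\pi T',
\]
so each marked colour is merged into the cycle of $T'$ that contains $A_\ell q_\ell$. If $b_i$ marked leaves lie in cycle $i$, then $T'$ has type $\nu=\mu-ab$. The marked tuples can be chosen in $d!/(|\nu|!\prod b_i!)$ ways, and the rest of the count in Proposition~\ref{pr:pruning} is unchanged. Hence
\[
\frac{\hK^{[a]}_{g,n}(\mu)}{\mu_1\cdots\mu_n}=\sum_{\nu+ab=\mu}h_{g,n}(\nu)\prod_i\frac{(-\nu_i)^{b_i}}{b_i!},
\]
which is the first assertion. The second follows by taking residues as before.
\end{proof}

This proves Theorem~\ref{th:maina}(iii). The proof also applies to $(g,n)=(0,2)$, provided that the $\mu_1\mu_2$ factorisations with $\mu_1+\mu_2=a$ and $m=1$, which have no leaves, are counted as pruned.

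\subsection{Cut-and-join recursion}

\begin{proposition}\label{pr:recursiona}
For $c\geq2$, the numbers $\tK_{g,n}$ satisfy \eqref{rec} with $m=c+|\mu|/a$ and with the inner sums taken over
\[
\alpha+a\gamma=\mu_i+\mu_j+a\qquad\text{and}\qquad\alpha+\beta+a\gamma=\mu_i+a.
\]
When $a$ divides $|\mu|$, the initial values are $\tK_{0,3}(\mu)=\mu_1\mu_2\mu_3$ and $\tK_{1,1}(\mu)=\frac1{48}\,\mu(\mu^2+a\mu-2)$.
\end{proposition}

\begin{proof}
The factor $\sigma_0$ does not affect the proof of \eqref{caj}. So \eqref{pde} holds with $c+\frac1a\sum D_i$ on the left, where now $D_i=\frac{z_i}{1-w_i}\partial_{z_i}$. Keep $E=\sum z_i\partial_{z_i}$, so that $\sum(\frac1a-z_i^a)D_i=\frac1aE$.

The series $F_{0,1}$ is determined by $(\frac1aD-1)F=\frac12(DF)^2$ and its leading term $x^a/a$. Hence $F_{0,1}=z^a/a-z^{2a}/2$ and $DF_{0,1}=z^a$. Next, $\frac1aEF_{0,2}=X_{12}z_1^a+X_{21}z_2^a$, and the calculation in Lemma~\ref{le:unstable} gives
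\[
F_{0,2}=\log\frac{z_1-z_2}{x_1-x_2}-z_1^a-z_2^a,\qquad D_1F_{0,2}=B_{12}-X_{12},\qquad\text{where now } B_{ij}=\frac{z_j}{(1-w_i)(z_i-z_j)}.
\]
The proof of Proposition~\ref{pr:recursion} therefore applies with $c+\frac1aE$ in place of $c+E$, and with
\[
(1-w_i)^{-2}=\sum_\gamma\gamma\,a^{\gamma-1}z_i^{a(\gamma-1)}
\]
in place of $(1-z_i)^{-2}$. The arguments of each term on the right sum to $|\mu|-a(\gamma-1)$, so passing to $\tK$ removes the factor $a^{\gamma-1}$.

For $(0,3)$, the coefficient of $\prod z_i^{\mu_i}$ on the right side is $(r+1)a^r$ when $|\mu|=ar$. For $(1,1)$, the right side of \eqref{torus} with $\phi=z/(1-w)$ is
\[
\frac1{24}\bigg(1+\frac{a^2(2w+w^2)}{(1-w)^4}-\frac1{(1-w)^2}\bigg)=\sum_{r\geq1}(r+1)\,\frac{a^2r(r+1)-2}{48}\,w^r.
\]
In both cases, division by $m=r+1$ gives the stated value.
\end{proof}

This proves Theorem~\ref{th:maina}(ii).

\begin{example}\label{ex:orb}
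When $a$ divides $|\mu|$, we have $\hK^{[a]}_{0,3}(\mu)=a^{|\mu|/a}\mu_1\mu_2\mu_3$, which grows exponentially if $a>1$. For $a=2$ and even $|\mu|$, one step of the recursion gives
\[
\tK_{0,4}(\mu)=\tfrac14\,\mu_1\mu_2\mu_3\mu_4\Big(\varepsilon+\sum_i(\mu_i^2+2\mu_i)\Big),
\]
where $\varepsilon=2$ if exactly two of the $\mu_i$ are odd, and $\varepsilon=0$ otherwise.
\end{example}

\subsection{Quasi-polynomiality}

\begin{lemma}\label{le:primea}
If $c>0$, $r\geq3$ and $m=c+r$ is a prime $p>a$, then $p$ divides $K^{[a]}_{g,n}(\mu)$.
\end{lemma}

\begin{proof}
Fix $\sigma_0$, and let $N$ be the number of pruned transitive sequences $(\sigma_0,\sigma_1,\ldots,\sigma_p)$ whose product is conjugate to $T$. The centraliser of $\sigma_0$ has order $a^rr!$. Let $Z$ be the order of the centraliser of $T$. Counting with both $\sigma_0$ and $T$ free gives $a^rr!\,K^{[a]}_{g,n}(\mu)=ZN$. Since $a,r<p$, it suffices to show that $p$ divides $N$.

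The map
\[
(\sigma_0,\sigma_1,\sigma_2,\ldots,\sigma_p)\longmapsto(\sigma_0,\sigma_2,\ldots,\sigma_p,\sigma_0\sigma_1\sigma_0^{-1})
\]
conjugates the product by $\sigma_0\sigma_1\sigma_0^{-1}$ and preserves the group generated. It rotates the word of length $p$ whose $i$th letter is the set of colours met by $\sigma_i$. So it permutes the $N$ sequences, and all rotations of a word occur equally often. A constant word involves at most two colours and does not occur. Every other word has $p$ distinct rotations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:maina}(i)]
We use induction on $c$, starting from the initial values in Proposition~\ref{pr:recursiona}. Fix a residue class of $\mu$ for which $a$ divides $|\mu|$. Split the inner sums of the recursion by writing $\alpha=\alpha_0+a(\alpha'-1)$ and $\beta=\beta_0+a(\beta'-1)$, with $1\leq\alpha_0,\beta_0\leq a$ and $\alpha',\beta'\geq1$. For each admissible choice of residues, the summand is a polynomial, and the constraint sets $\alpha'+\gamma$ or $\alpha'+\beta'+\gamma$ equal to a positive integer that is an affine function of $\mu$. By \eqref{binomial}, the right side agrees on the class with a polynomial $R$ over $\mathbb Q$. The same Riemann sum argument shows that its degree is $3c+1$.

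Write $R=(c+|\mu|/a)\,Q+\rho(\mu_1,\ldots,\mu_{n-1})$ and clear denominators with $M$ as before. Fix $\mu_1,\ldots,\mu_{n-1}$ in their residue classes. As $\mu_n$ runs through its class, $m=c+|\mu|/a$ takes all large integer values. When $m$ is a large prime $p$, Lemma~\ref{le:primea} gives
\[
a^r(p-1)!\,M\rho(\mu_1,\ldots,\mu_{n-1})=MK^{[a]}_{g,n}(\mu)-a^rp!\,MQ(\mu)\equiv0\pmod p.
\]
So $\rho$ vanishes on a product of infinite sets and is the zero polynomial. Hence $\tK_{g,n}=Q$ on the class, and $\deg Q=3c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHLM} V. Bouchard, D. Hern\'andez Serrano, X. Liu and M. Mulase, \emph{Mirror symmetry for orbifold Hurwitz numbers}, J. Differential Geom. 98 (2014), 375--423.

\bibitem{BDKS} B. Bychkov, P. Dunin-Barkowski, M. Kazarian and S. Shadrin, \emph{Explicit closed algebraic formulas for Orlov--Scherbin $n$-point functions}, arXiv:2008.13123.

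\bibitem{DK} N. Do and M. Karev, \emph{Towards the topological recursion for double Hurwitz numbers}, arXiv:1811.05107.

\bibitem{DLN} N. Do, O. Leigh and P. Norbury, \emph{Orbifold Hurwitz numbers and Eynard--Orantin invariants}, arXiv:1212.6850.

\bibitem{DN} N. Do and P. Norbury, \emph{Pruned Hurwitz numbers}, arXiv:1312.7516; Trans. Amer. Math. Soc. 370 (2018), 3053--3084.

\bibitem{DKOSS} P. Dunin-Barkowski, M. Kazarian, N. Orantin, S. Shadrin and L. Spitz, \emph{Polynomiality of Hurwitz numbers, Bouchard--Mari\~no conjecture, and a new proof of the ELSV formula}, Adv. Math. 279 (2015), 67--103.

\bibitem{DLPS} P. Dunin-Barkowski, D. Lewanski, A. Popolitov and S. Shadrin, \emph{Polynomiality of orbifold Hurwitz numbers, spectral curve, and a new proof of the Johnson--Pandharipande--Tseng formula}, arXiv:1504.07440.

\bibitem{ELSV} T. Ekedahl, S. Lando, M. Shapiro and A. Vainshtein, \emph{Hurwitz numbers and intersections on moduli spaces of curves}, Invent. Math. 146 (2001), 297--327.

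\bibitem{GJ} I. P. Goulden and D. M. Jackson, \emph{Transitive factorisations into transpositions and holomorphic mappings on the sphere}, Proc. Amer. Math. Soc. 125 (1997), 51--60.

\bibitem{GJV} I. P. Goulden, D. M. Jackson and A. Vainshtein, \emph{The number of ramified coverings of the sphere by the torus and surfaces of higher genera}, arXiv:math/9902125; Ann. Comb. 4 (2000), 27--46.

\bibitem{Hah} M. A. Hahn, \emph{Pruned double Hurwitz numbers}, Electron. J. Combin. 24 (2017), Paper 3.66.

\bibitem{Hur} A. Hurwitz, \emph{Ueber Riemann'sche Fl\"achen mit gegebenen Verzweigungspunkten}, Math. Ann. 39 (1891), 1--60.

\bibitem{Irv} J. Irving, \emph{Combinatorial constructions for transitive factorizations in the symmetric group}, PhD thesis, University of Waterloo, 2004.

\bibitem{KLS} R. Kramer, D. Lewanski and S. Shadrin, \emph{Quasi-polynomiality of monotone orbifold Hurwitz numbers and Grothendieck's dessins d'enfants}, arXiv:1610.08376.

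\bibitem{McK} J. H. McKay, \emph{Another proof of Cauchy's group theorem}, Amer. Math. Monthly 66 (1959), 119.

\bibitem{OP} A. Okounkov and R. Pandharipande, \emph{Gromov--Witten theory, Hurwitz numbers, and matrix models, I}, arXiv:math/0101147.

\end{thebibliography}

\end{document}
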